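\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand\B[1]{B(#1)}
\newcommand\f[1]{\mathfrak{#1}}
\newcommand\mc[1]{\mathcal{#1}}
\newcommand\RR{\mathbb R}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\allowdisplaybreaks[1]

\begin{document}

\title[Tarski's axioms for geometry]{On the independence problem for Tarski's axioms of Euclidean geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tarski's eleven axioms for the Euclidean plane, in their final form of 1983, are shown not to be independent: the identity axiom for equidistance follows from the other ten. These ten axioms are shown to form an independent set. In particular, models are constructed for the independence of the transitivity axiom for equidistance and of Pasch's axiom, two questions that were also open. Finally, it is shown that the identity axiom is redundant in Makarios's variant of the system as well. Its removal leaves an independent set of nine axioms that is equivalent to Tarski's.
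\end{abstract}

\maketitle

\section{Introduction}

Questions of independence have accompanied the axiomatic study of geometry since the first attempts to prove Euclid's parallel postulate, and Hilbert gave them a chapter of his \textit{Grundlagen}~\cite{hi}. In lectures held at Warsaw in 1926--1927, Alfred Tarski presented a first-order axiomatization of Euclidean geometry that speaks only of points and of two relations between them, betweenness and equidistance. It became the basis of his theorem that elementary geometry is complete and decidable (see \cite{t59}).

The original system had twenty axioms and one schema. Over the following decades it was reduced by Tarski, Eva Kallin, Scott Taylor, and Haragauri Gupta~\cite{gu}; the history is told in Tarski-Givant~\cite{tg}. Its final form, with ten axioms and a continuity axiom, is the one in Schwabh\"auser-Szmielew-Tarski~\cite{sst}. This form is now the standard one, and it underlies much of the work on mechanized geometry; see, for example, Beeson-Wos~\cite{bw} and Richter-Grabowski-Alama~\cite{rga}.

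Whether the reduction had come to an end remained unknown (see pp.\,199--200 of \cite{tg}). Seven of the eleven axioms are known to be independent of the rest. The other four are the reflexivity, transitivity, and identity axioms for equidistance, and Pasch's axiom. All earlier results about these four concern altered systems. Gupta~\cite{gu} obtained an independent system by rewriting several axioms; his model for the identity axiom violates Tarski's upper dimension axiom. Szczerba~\cite{sz} proved the independence of Pasch's axiom in a system with a different parallel postulate; his model violates Tarski's form of that postulate. Makarios~\cite{ma} showed that the reflexivity axiom becomes derivable if two letters are interchanged in the five-segment axiom. He proved the transitivity axiom independent in this variant, and he left the identity axiom and Pasch's axiom open in both systems. In 2024, Boutry, Kastenbaum, and Saintier~\cite{bks}, who studied yet another variant, recorded that the independence problem for Tarski's own system was still unsolved.

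The main purpose of this paper is to solve that problem. The answer is negative: the identity axiom for equidistance, which says that $ab\equiv cc$ implies $a=b$, is a consequence of the other axioms (Theorem~\ref{T:red}). Our second purpose is to show that the reduction then stops, because the ten axioms that are left are independent (Theorem~\ref{T:ind}). Along the way, the transitivity axiom and Pasch's axiom are proved independent in the full system. Our third purpose is to settle the two questions left open for Makarios's variant. This produces an independent axiomatization with nine axioms (Theorems~\ref{T:var} and~\ref{T:indS}).

Andr\'eka, Givant, Jipsen, and N\'emeti~\cite{agjn} solved the corresponding problem for Tarski's axioms for relation algebras. They obtain independence models by altering one operation of a familiar model, and then making whatever compensating changes are needed to save the other axioms. They obtain redundancies by showing that no test element can distinguish the two sides of the law in question. We use the first idea in Sections~\ref{S:a2} and~\ref{S:a7}, and the second has a parallel in Lemma~\ref{L:weak}, where the upper dimension axiom lets us use points as tests. We also build on Szczerba's non-standard betweenness relations and on Gupta's proof of the connectivity of betweenness.

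One question about the full system is not answered here, namely whether the reflexivity axiom could be dropped \textit{instead of} the identity axiom. We show that the two cannot be dropped together, and that reflexivity does become derivable once the connectivity of betweenness is assumed (Theorem~\ref{T:a1}).

\section{Axioms and fundamental notions}\label{S:ax}

The structures considered below have the form $\f A=(P,B,\equiv)$, where $P$ is a non-empty set of \textit{points}, $B$ is a ternary relation of \textit{betweenness}, and $\equiv$ is a quaternary relation of \textit{equidistance}. Points $a$, $b$, and $c$ are called \textit{collinear} if $\B{abc}$ or $\B{bca}$ or $\B{cab}$.

\begin{definition}
\textit{Tarski's system} \cite[pp.\,10--14]{sst} consists of the following axioms, in which free variables range over all points.
\begin{enumerate}
\item[(A1)] $ab\equiv ba$.
\item[(A2)] If $ab\equiv pq$ and $ab\equiv rs$, then $pq\equiv rs$.
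\item[(A3)] If $ab\equiv cc$, then $a=b$.
\item[(A4)] There is an $x$ such that $\B{qax}$ and $ax\equiv bc$.
\item[(A5)] If $a\ne b$, $\B{abc}$, $\B{a'b'c'}$, $ab\equiv a'b'$, $bc\equiv b'c'$, $ad\equiv a'd'$, and $bd\equiv b'd'$, then $cd\equiv c'd'$.
\item[(A6)] If $\B{aba}$, then $a=b$.
\item[(A7)] If $\B{apc}$ and $\B{bqc}$, then there is an $x$ such that $\B{pxb}$ and $\B{qxa}$.
\item[(A8)] There are points $a$, $b$, and $c$ that are not collinear.
\item[(A9)] If $p\ne q$, $ap\equiv aq$, $bp\equiv bq$, and $cp\equiv cq$, then $a$, $b$, and $c$ are collinear.
\item[(A10)] If $\B{adt}$, $\B{bdc}$, and $a\ne d$, then there are $x$ and $y$ such that $\B{abx}$, $\B{acy}$, and $\B{xty}$.
\item[(A11)] If $X$ and $Y$ are sets of points, and if there is an $a$ such that $\B{axy}$ for all $x\in X$ and $y\in Y$, then there is a $b$ such that $\B{xby}$ for all $x\in X$ and $y\in Y$.\qed
\end{enumerate}
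\end{definition}

Axioms (A1)--(A3) are the \textit{reflexivity}, \textit{transitivity}, and \textit{identity axioms for equidistance}, (A4) is the \textit{axiom of segment construction}, (A5) is the \textit{five-segment axiom}, (A6) is the \textit{identity axiom for betweenness}, (A7) is \textit{Pasch's axiom}, (A8) and (A9) are the \textit{lower} and \textit{upper dimension axioms}, (A10) is \textit{Euclid's axiom}, and (A11) is the \textit{continuity axiom}.

There are two readings of (A11). In the \textit{full} reading, $X$ and $Y$ are arbitrary. In the \textit{elementary} reading, they are first-order definable with parameters, and (A11) is a schema, which we count as one axiom. Our derivations use only the elementary reading, and our models satisfy the full one. The theorems of this paper are therefore true under both.

Under the assumption of (A2) and (A4), equidistance is an equivalence relation on ordered pairs of points. Indeed, (A4) gives an $x$ with $ax\equiv bc$, so $bc\equiv bc$ by (A2), and symmetry and transitivity then follow from (A2). The equivalence class of $(a,b)$ is called its \textit{length} and is written $|ab|$. Put
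\[R(a,b)=\{c:\B{abc}\}.\]
Axiom (A4) says that $c\mapsto|bc|$ maps $R(a,b)$ onto the set of all lengths, even when $a=b$. When $a\ne b$, we call $R(a,b)$ a \textit{ray at} $b$. To \textit{apply} (A5) \textit{to} $(a,b,c,d)$ \textit{and} $(a',b',c',d')$ means to use it with these values of its variables.

Three further laws will be needed: the uniqueness of segment construction, a weak form of (A3), and the connectivity of betweenness.
\begin{enumerate}
\item[(U)] If $a\ne b$, $\B{abc}$, $\B{abd}$, and $|bc|=|bd|$, then $c=d$.
\item[(W)] If $|ab|=|aa|$, then $a=b$.
\item[(C)] If $a\ne b$, $\B{abc}$, and $\B{abd}$, then $\B{bcd}$ or $\B{bdc}$.
\end{enumerate}

\section{Examples of geometries}\label{S:ex}

The standard model of Tarski's system is the real Cartesian plane $\f E$. Two other kinds of structures will be used as building blocks.

Every linear order has a (non-strict) betweenness relation. For the orders $\ZZ$ and $\RR$, this relation satisfies (A6), (A7), (A10), and (A11). In (A7), take $x=c$ if $c$ is between $a$ and $b$, and otherwise take for $x$ whichever of $p$ and $q$ is farther from $c$. In (A10), we may assume by symmetry that $a<d\le t$ and $b\le d\le c$, and then take $x=b$ and $y=\max(c,t)$. Axiom (A11) follows from the completeness of the order.

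The second kind of structure goes back to Szczerba~\cite{sz}. Let $f$ be a $\QQ$-linear bijection of $\RR$. On each line of $\f E$, choose an arc length coordinate $s$, and order the points of the line according to the values of $f(s)$. Two such coordinates differ by a map $s\mapsto\pm s+k$, so the betweenness relation of the new order does not depend on the choice. Let $\f E_f$ have the points and the equidistance relation of $\f E$, and let $\B{abc}$ hold in $\f E_f$ when $a$, $b$, and $c$ lie on a line, with $b$ between $a$ and $c$ in the new order. Notice that each line is still order isomorphic to $\RR$, and that every Euclidean isometry preserves the new relation.

All axioms except possibly (A7) and (A10) hold in $\f E_f$. This is clear for (A1)--(A3) and (A6), and also for (A8) and (A9), since collinearity has not changed. If $q\ne a$ and $\rho>0$, then $f(\rho)$ and $f(-\rho)$ have opposite signs, so exactly one of the two points of the line $qa$ at distance $\rho$ from $a$ is in $R(q,a)$. This yields (U) and the non-trivial case of (A4). Under the hypotheses of (A5), some Euclidean isometry takes $a,b,d$ to $a',b',d'$. It takes $c$ to $c'$, by (U), so $cd\equiv c'd'$. In (A11), we may assume that $X$ and $Y$ are non-empty. If $X=\{a\}$, take $b=a$. Otherwise $a$, $X$, and $Y$ lie on one line, and the completeness of that line provides $b$.

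\section{Independence}\label{S:ind}

A set of axioms is \textit{independent} if none of its members follows from the others. To show that an axiom does not follow from certain other axioms, it suffices to exhibit an \textit{independence model}, in which they are true and it is false. We take one result from the literature (see \cite[p.\,26]{sst} and the summary in \cite[Section 4]{ma}): \textit{each of} (A4), (A5), (A6), (A8), (A9), (A10), \textit{and} (A11) \textit{is independent of the other ten axioms of Tarski's system}. (For the elementary reading of (A11), the Cartesian plane over the field of constructible numbers is an independence model.)

Let $\mc R$ be the set of ten axioms that results from deleting (A3).

\begin{theorem}\label{T:ind}
Each of \textnormal{(A2)} and \textnormal{(A7)} is independent of the other ten axioms of Tarski's system, and the set $\mc R$ is independent.
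\end{theorem}

In view of the result just quoted, three models are needed. The model $\f A_1$ satisfies every axiom of $\mc R$ except (A1). The models $\f A_2$ and $\f A_7$ satisfy every axiom of Tarski's system except (A2) and (A7) respectively.

\section{Independence of (A1) in $\mc R$}\label{S:a1}

Let $F$ be the field of integers modulo $5$. The set of points of $\f A_1$ is $P=F\times\ZZ$, and $\pi$ denotes the projection of $P$ onto $F$. The sets $\{i\}\times\ZZ$ are called \textit{columns}, and their non-empty initial and final segments are called \textit{half-columns}. Define $\B{abc}$ to hold when
\begin{equation}\label{Eq:col}
\pi(b)+\pi(c)=2\pi(a)
\end{equation}
and, in case the three points lie in one column, $b$ is between $a$ and $c$ in that column. Any two of the values in \eqref{Eq:col} determine the third, and if two are equal, then all three are. In particular, every set $R(a,b)$ includes a half-column.

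Let $L$ be a countably infinite vector space over $F$. Choose functions $\varphi$ and $\psi$ from $P$ to $L$ such that
\begin{enumerate}
\item[(i)] the map $d\mapsto(\varphi(d),\psi(d))$ is one-to-one,
\item[(ii)] for each $i\in F$, the function $\varphi+i\psi$ maps every half-column onto $L$.
\end{enumerate}
This can be done by induction, one point at a time. There are countably many requirements, each asking either that a given point receive a pair of values, or that $\varphi+i\psi$ take a given value on a given half-column. At each step, only finitely many points and pairs have been used, whereas infinitely many suitable ones exist. Put
\[\delta(a,d)=\varphi(d)+\pi(a)\psi(d),\]
and define $ab\equiv cd$ to mean $\delta(a,b)=\delta(c,d)$.

To see that (A1) fails, take distinct points $a$ and $a'$ in one column. Then $\delta(a,d)=\delta(a',d)$ for all $d$. On the other hand, (i) implies that $\delta(d,a)\ne\delta(d,a')$ for some $d$ with $\pi(d)=0$ or $\pi(d)=1$. So $\delta$ is not symmetric.

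Axioms (A2) and (A6) are obvious, and (A4) follows from (ii). If $\B{abc}$, then
\[\delta(c,d)=2\delta(a,d)-\delta(b,d)\]
for every $d$, by \eqref{Eq:col}, and this implies (A5). Three points of which exactly two lie in one column are not collinear, so (A8) holds. Suppose that $p\ne q$, $ap\equiv aq$, and $bp\equiv bq$. If $\pi(a)\ne\pi(b)$, these two linear equations give $\varphi(p)=\varphi(q)$ and $\psi(p)=\psi(q)$, contrary to (i). Thus the points $a$, $b$, and $c$ in (A9) lie in one column, and are collinear.

Turn to (A7), and assume $\B{apc}$ and $\B{bqc}$. Since $4=-1$ in $F$, we have
\[2\pi(p)-\pi(b)=-\pi(a)-\pi(b)-2\pi(c)=2\pi(q)-\pi(a).\]
(This is an instance of the left invertive law of Kazim-Naseeruddin~\cite{kn}.) Call the common value $k$. If $\pi(p)\ne\pi(b)$ and $\pi(q)\ne\pi(a)$, then any $x$ with $\pi(x)=k$ will do. If $\pi(p)=\pi(b)$ but $\pi(q)\ne\pi(a)$, then $k=\pi(p)$, and we take $x=p$. In the symmetric case, take $x=q$. If both equalities hold, subtracting them gives $3\pi(a)=3\pi(b)$. Then all five points lie in one column, and we use the validity of (A7) in $\ZZ$.

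Next assume the hypotheses of (A10). If $\pi(b)\ne\pi(c)$, take any $x$ in $R(a,b)$ and any $y$ in $R(a,c)$. These two points lie in different columns, and
\[\pi(t)+\pi(y)=4\pi(a)-\pi(d)-\pi(c)=4\pi(a)-2\pi(b)=2\pi(x),\]
so $\B{xty}$. If $\pi(b)=\pi(c)\ne\pi(a)$, then $\pi(d)=\pi(b)$, and we take $x=y=t$. In the remaining case, all five points lie in one column, and we use the validity of (A10) in $\ZZ$.

Finally, let $X$ and $Y$ be non-empty sets as in (A11). By \eqref{Eq:col}, each of them lies within a single column. If the two columns coincide, then $a$ is in that column too, and we use the validity of (A11) in $\ZZ$. If they differ, then any point $b$ of the column determined by \eqref{Eq:col} satisfies $\B{xby}$ for all $x\in X$ and $y\in Y$.

\section{Independence of (A2)}\label{S:a2}

Keep the points and the betweenness relation of $\f E$. Makarios~\cite{ma} observed that if $ab\equiv cd$ is redefined to mean $a=b$, then (A2) fails; but so does (A1). Adding the pairs demanded by (A1) destroys (A5), so a compensating change is needed. In $\f A_2$, define
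\[ab\equiv cd\qquad\text{if and only if}\qquad a=b,\ \text{ or }\ d=a\text{ and }\B{abc}.\]

Axioms (A6)--(A8), (A10), and (A11) hold because they do not mention equidistance. Axiom (A1) holds because $\B{abb}$, and (A3) holds because $\B{aba}$ implies $a=b$. In (A4), take $x=a$. The relation $ap\equiv aq$ implies $a=p$, so the three points in the conclusion of (A9) coincide.

Assume now the hypotheses of (A5). From $a\ne b$ and $ab\equiv a'b'$ we get $b'=a$ and $\B{aba'}$. From $bc\equiv b'c'$ we get $b=c$ or $\B{bca}$, and since $\B{abc}$, it follows in either case that $c=b$. We must therefore show that $bd\equiv c'd'$. This is clear if $d=b$. If $d\ne b$, then $bd\equiv b'd'$ gives $d'=b$. As $d'\ne a$, the relation $ad\equiv a'd'$ now forces $d=a$. What is to be shown has become $ba\equiv c'b$, that is, $\B{bac'}$. This follows in $\f E$ from $\B{a'ba}$ and $\B{a'ac'}$.

Axiom (A2) fails. Indeed, if $a\ne b$, then $aa\equiv ab$ and $aa\equiv aa$ are true, while $ab\equiv aa$ is false.

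\section{Independence of (A7)}\label{S:a7}

The model $\f A_7$ is one of the planes $\f E_f$. Four values of $f$ are enough to destroy Pasch's axiom. The other values are then chosen, with the help of the axiom of choice, so as to restore Euclid's axiom.

\begin{lemma}\label{L:f}
There is a $\QQ$-linear bijection $f$ of $\RR$ with
\begin{equation}\label{Eq:f}
f(1)=1,\qquad f(\sqrt2)=\sqrt2,\qquad f(\sqrt5)=\sqrt5,\qquad f(\sqrt{10})=3\sqrt{10}
\end{equation}
for which $\f E_f$ has the following property. If $a$, $b$, and $c$ are not collinear, and if $t$ is on neither of the lines $ab$ and $ac$, then there are points $x$ and $y$ with $\B{abx}$, $\B{acy}$, and $\B{xty}$.
\end{lemma}

\begin{proof}
Let $\f c$ be the cardinality of $\RR$. There are $\f c$ requirements: each real number is to be in the domain and in the range of $f$, and each quadruple $(a,b,c,t)$ is to have its points $x$ and $y$. List them in order type $\f c$. Starting with the map given by \eqref{Eq:f}, we build an increasing chain of one-to-one $\QQ$-linear maps from subspaces of $\RR$ into $\RR$. Finitely many dimensions are added at each step, and unions are taken at limits. At every stage, the domain $V$ and the range have cardinality less than $\f c$, so it is clear how to meet a requirement of the first kind.

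Consider a quadruple $(a,b,c,t)$. Take $a$ as the origin, and write
\[b=\beta e_1,\qquad c=\gamma e_2,\qquad t=t_1e_1+t_2e_2,\]
where $e_1$ and $e_2$ are linearly independent unit vectors, and $\beta$, $\gamma$, $t_1$, $t_2$ are non-zero. We may first enlarge $V$ so that it contains $\beta$ and $\gamma$. Let $K$ be the field generated by $V$, $t_1$, $t_2$, and the inner product of $e_1$ and $e_2$. Since $K$ has cardinality less than $\f c$, some $r$ with $0<r<1$ is transcendental over $K$. Put
\[u=\frac{t_1}{1-r},\qquad v=\frac{t_2}{r},\qquad x=ue_1,\qquad y=ve_2,\qquad \lambda=\|x-y\|.\]
Then $t=(1-r)x+ry$. In suitable arc length coordinates, the triples $(a,b,x)$, $(a,c,y)$, and $(x,t,y)$ are $(0,\beta,u)$, $(0,\gamma,v)$, and $(0,r\lambda,\lambda)$. The requirement is therefore met if
\begin{equation}\label{Eq:ineq}
f(u)/f(\beta)>1,\qquad f(v)/f(\gamma)>1,\qquad 0<f(r\lambda)<f(\lambda).
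\end{equation}

We claim that $u$, $v$, $\lambda$, and $r\lambda$ are linearly independent over $\QQ$ modulo $V$. We have
\[r^2(1-r)^2\lambda^2=\|rt_1e_1-(1-r)t_2e_2\|^2.\]
The right side is the value at $r$ of a quadratic polynomial over $K$ that has no real root. Such a polynomial is not the square of a rational function over $K$, so $\lambda$ is not in $K(r)$. Suppose now that $q_1u+q_2v+(q_3+q_4r)\lambda$ is in $V$, with rational $q_i$. It follows that $q_3+q_4r=0$, so $q_3=q_4=0$. As rational functions of $r$, the numbers $u$ and $v$ have poles at $1$ and $0$ respectively, so $q_1=q_2=0$ as well. This proves the claim.

Every open interval has $\f c$ elements. We can therefore choose, one after another, values $f(u)$, $f(v)$, $f(\lambda)$, and $f(r\lambda)$ that satisfy \eqref{Eq:ineq} and are linearly independent modulo the present range. By the claim, this defines a one-to-one linear extension. The union of the whole chain is the required map.
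\end{proof}

Let $\f A_7=\f E_f$ for such a map $f$. To verify (A10), assume its hypotheses. If $a$, $b$, and $c$ lie on a line, then so do $d$ and $t$, and we use the validity of (A10) in $\RR$. Suppose they do not. If $d=b$, take $x=t$ and $y=c$. If $d=c$, take $x=b$ and $y=t$. Otherwise the line $ad$ differs from the lines $ab$ and $ac$, and $t$ is a point of it other than $a$, so Lemma~\ref{L:f} applies.

To see that (A7) fails, take
\[c=(0,0),\qquad p=(1,0),\qquad a=(\sqrt2,0),\qquad q=(0,1),\qquad b=(0,2).\]
Both $\B{apc}$ and $\B{bqc}$ hold, by \eqref{Eq:f}. The lines $pb$ and $qa$ meet only in the point $x=p+\frac{3-\sqrt2}{7}(b-p)$. The points $p$, $x$, and $b$ have the arc length coordinates $0$, $(3\sqrt5-\sqrt{10})/7$, and $\sqrt5$, which $f$ maps to
\[0,\qquad (3\sqrt5-3\sqrt{10})/7,\qquad \sqrt5.\]
The second number is negative, so $\B{pxb}$ is false. The other axioms were verified in Section~\ref{S:ex}, and the proof of Theorem~\ref{T:ind} is complete.

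\section{The redundancy of (A3)}\label{S:red}

Axiom (A3) makes two assertions: that (W) holds, and that all the lengths $|aa|$ are equal. We derive the first from the dimension axioms and the second from continuity. The usual development of geometry appeals to (A3) from its first steps, so the elementary facts needed along the way have to be proved again.

\begin{lemma}\label{L:weak}
Axioms \textnormal{(A1)}, \textnormal{(A2)}, \textnormal{(A4)--(A6)}, \textnormal{(A8)}, and \textnormal{(A9)} imply \textnormal{(U)} and \textnormal{(W)}.
\end{lemma}

\begin{proof}
Applying (A9) to the three points given by (A8), we obtain a test for equality:
\begin{equation}\label{Eq:test}
\text{if }|pe|=|qe|\text{ for every point }e,\text{ then }p=q.
\end{equation}
Under the hypotheses of (U), apply (A5) to $(a,b,c,e)$ and $(a,b,d,e)$. The result is $|ce|=|de|$ for every $e$, so $c=d$.

Turn to (W), and suppose that $a\ne b$ and $|ab|=|aa|$. Given $c$ in $R(a,b)$, choose $n$ in $R(a,a)$ with $|an|=|bc|$, and apply (A5) to $(a,b,c,a)$ and $(a,a,n,a)$. This gives $|ca|=|na|$, so
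\begin{equation}\label{Eq:bis}
|ac|=|bc|\qquad\text{for all }c\in R(a,b).
\end{equation}
Now let $n$ be any point of $R(a,a)$, and let $e$ be arbitrary. Choose $c$ and $d$ in $R(a,b)$ with $|bc|=|an|$ and $|bd|=|ae|$. Then $|ad|=|ae|$ too, by \eqref{Eq:bis}. So (A5) applies to $(a,b,c,d)$ and $(a,a,n,e)$, and gives $|cd|=|ne|$. The choice of $c$ and $d$ depended only on $n$ and on the length $|ae|$. Consequently,
\begin{equation}\label{Eq:dep}
n\in R(a,a)\text{ and }|ae|=|ae'|\qquad\text{imply}\qquad |ne|=|ne'|.
\end{equation}

Since $a\ne b$, there are at least two lengths, by \eqref{Eq:test}. Hence $R(a,a)$ contains a point $n\ne a$. Choose $m$ in $R(n,a)$ with $|am|=|an|$. We show that no point $e$ distinguishes $m$ from $n$. Choose $e'$ in $R(a,a)$ with $|ae'|=|ae|$. Then
\[|me|=|me'|=|ne'|=|ne|.\]
The last equality is \eqref{Eq:dep}. With its help, the first follows from (A5), applied to $(n,a,m,e)$ and $(n,a,m,e')$. The second is \eqref{Eq:dep} with $e'$, $m$, and $n$ in place of $n$, $e$, and $e'$. By \eqref{Eq:test}, we conclude that $m=n$. But then $\B{nan}$, which contradicts (A6).
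\end{proof}

The next lemma records that the first steps of \cite[Chapter 3]{sst} need only (U) and (W).

\begin{lemma}\label{L:ord}
Axioms \textnormal{(A2)}, \textnormal{(A4)}, \textnormal{(A6)}, and \textnormal{(A7)}, together with \textnormal{(U)} and \textnormal{(W)}, imply the following laws.
\begin{enumerate}
\item[(B1)] $\B{abb}$.
\item[(B2)] If $\B{abc}$, then $\B{cba}$.
\item[(B3)] If $\B{abc}$ and $\B{acd}$, then $\B{bcd}$ and $\B{abd}$.
\item[(B4)] If $\B{abc}$, $\B{bcd}$, and $b\ne c$, then $\B{acd}$ and $\B{abd}$.
\item[(B5)] If $a\ne b$, then $\B{abc}$ for some $c\ne b$.
\item[(B6)] If $\B{abc}$ and $|ab|=|ac|$, then $b=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (B1) and (B5), take points of $R(a,b)$ at the lengths $|bb|$ and $|ba|$ from $b$, and use (W). For (B2), apply (A7) to $\B{abc}$ and $\B{bcc}$, and use (A6). The first conclusion of (B3) is obtained in the same way from $\B{dca}$ and $\B{cba}$.

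For (B4), choose $x$ in $R(a,c)$ with $|cx|=|cd|$. Then $\B{bcx}$, by what was just proved, so $x=d$, by (U). This gives the first conclusion, and the second follows from it by reversing all triples. The second conclusion of (B3) is trivial if $b=c$, and follows from (B4) otherwise.

If $a=b$, then (B6) is (W). If not, choose $q\ne a$ with $\B{baq}$. Both $b$ and $c$ are in $R(q,a)$, by (B4), so $b=c$, by (U).
\end{proof}

From now on, (B1) and (B2) are used without mention. Notice that $\B{abc}$ and $\B{acb}$ together imply $b=c$, by (B3) and (A6).

\begin{lemma}\label{L:type}
Assume \textnormal{(A1)}, \textnormal{(A2)}, and \textnormal{(A4)--(A9)}, and let $|aa|=|a'a'|$ and $|ab|=|a'b'|$.
\begin{enumerate}
\item[(i)] If $\B{abc}$, $\B{a'b'c'}$, and $|bc|=|b'c'|$, then $|ac|=|a'c'|$.
\item[(ii)] $|bb|=|b'b'|$.
\item[(iii)] If $\B{abc}$ and $|ac|=|a'c'|$, and if $b'$ and $c'$ lie on one ray at $a'$, then $\B{a'b'c'}$ and $|bc|=|b'c'|$.
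\end{enumerate}
\end{lemma}

\begin{proof}
If $a=b$, then $a'=b'$, by (W), and (i) is trivial. If $a\ne b$, apply (A5) to $(a,b,c,a)$ and $(a',b',c',a')$.

For (ii), choose $x$ in $R(a',b')$ with $|b'x|=|bb|$. Part (i), with $b$ and $x$ in place of $c$ and $c'$, gives $|a'x|=|ab|=|a'b'|$. So $x=b'$, by (B6).

For (iii), let the ray be $R(q,a')$, and choose $x$ in $R(q,b')$ with $|b'x|=|bc|$. Then $\B{a'b'x}$ and $\B{qa'x}$, by (B3). Part (i) gives $|a'x|=|ac|=|a'c'|$, so $x=c'$, by (U).
\end{proof}

The first half of the next proof is Gupta's construction (see \cite[Satz 5.1]{sst}), arranged so that Lemma~\ref{L:type} can take the place of (A3).

\begin{lemma}\label{L:conn}
Axioms \textnormal{(A1)}, \textnormal{(A2)}, and \textnormal{(A4)--(A9)} imply \textnormal{(C)}.
\end{lemma}

\begin{proof}
Suppose that $a\ne b$, that $c$ and $d$ are in $R(a,b)$, and that neither $\B{bcd}$ nor $\B{bdc}$ holds. In particular, $b\ne c$. Choose
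\begin{alignat*}{4}
c'&\in R(a,d)&\ \text{ with }\ |dc'|&=|cd|,&\qquad b'&\in R(a,c')&\ \text{ with }\ |c'b'|&=|cb|,\\
d'&\in R(a,c)&\ \text{ with }\ |cd'|&=|cd|,&\qquad b''&\in R(a,d')&\ \text{ with }\ |d'b''|&=|db|.
\end{alignat*}
By (B3), any three terms of either of the sequences
\[a,\ b,\ d,\ c',\ b'\qquad\text{and}\qquad a,\ b,\ c,\ d',\ b'',\]
taken in order, are in the relation $B$. It follows that $c\ne c'$ and $d\ne d'$.

Two applications of Lemma~\ref{L:type}(ii) give first $|dd|=|d'd'|$ and then $|bb|=|b''b''|$. So Lemma~\ref{L:type}(i) applies to $(b,d,c')$ and $(b'',d',c)$, and gives $|bc'|=|b''c|$. It then applies to $(b,c',b')$ and $(b'',c,b)$, and gives $|bb'|=|b''b|$. Hence $b'=b''$, by (U). Now apply (A5) to $(b,c,d',c')$ and $(b',c',d,c)$ to obtain $|d'c'|=|dc|$. Thus each of the distinct points $d$ and $d'$ is equidistant from the distinct points $c$ and $c'$.

Call a ray at a point $p$ \textit{straight} if any two of its points $x$ and $y$ satisfy $\B{pxy}$ or $\B{pyx}$. We claim that $R(d',d)$ is straight. Every point $x$ of this ray is equidistant from $c$ and $c'$, by (A5) applied to $(d',d,x,c)$ and $(d',d,x,c')$. If $y$ is a second point of the ray, then (A9) yields $\B{d'xy}$ or $\B{xyd'}$ or $\B{yd'x}$. By (B3), the first two cases give $\B{dxy}$ and $\B{dyx}$ respectively. In the third case, $\B{xdd'}$ and $\B{xd'y}$ give $\B{dd'y}$. Together with $\B{d'dy}$, this forces $d=d'$, which is false. The claim is proved.

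If one ray at a point is straight, then all rays at that point are, by (A4) and Lemma~\ref{L:type}(iii). So all rays at $d$ are straight. Since $b\ne d$, we may choose $q\ne d$ with $\B{bdq}$. The ray $R(d,b)$ is included in $R(q,d)$, by (B4). Any two of its points can therefore be named $x$ and $y$ so that $\B{dxy}$, and then $\B{bxy}$, by (B3). So $R(d,b)$ is straight, and hence so is $R(a,b)$. This contradicts the choice of $c$ and $d$.
\end{proof}

For distinct points $a$ and $b$, the \textit{line} $ab$ is the set of points collinear with $a$ and $b$. The next two lemmas do not use (A1), and they will be needed again in Section~\ref{S:last}.

\begin{lemma}\label{L:line}
Assume \textnormal{(A2)}, \textnormal{(A4)}, \textnormal{(A6)--(A8)}, \textnormal{(A11)}, \textnormal{(U)}, \textnormal{(W)}, and \textnormal{(C)}. Then two distinct points lie on exactly one line. Every line $\ell$ has a definable linear order whose betweenness relation is $B$. This order is dense and has no endpoints, and every non-empty definable subset of $\ell$ that is bounded above has a supremum.
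\end{lemma}

\begin{proof}
For $u\ne v$, order the \textit{segment} $\{x:\B{uxv}\}$ by putting $x\le y$ when $\B{uxy}$. This is a partial order, by (B3) and (A6). It is linear, by (C), because the segment lies on a ray at $u$, by (B5) and (B3). If $x\le y\le z$, then $\B{xyz}$, by (B3). The remark after Lemma~\ref{L:ord} shows that $B$ holds for no triples of the segment other than these and their reverses.

Suppose the segment contains $a$ and $b$, with $a<b$, and let $c$ be on the line $ab$. If $\B{acb}$, then $c$ is in the segment. If $\B{abc}$, then $\B{bcv}$ or $\B{bvc}$, by (C). Accordingly, either $c$ is in the segment, or the segment is included in the one from $u$ to $c$, by (B3) and (B4). The case $\B{cab}$ is symmetric. By induction, every finite subset of the line $ab$ lies in a segment that contains $a$ and $b$. In particular, any three points of a line are collinear, and this implies the first assertion. The orders of these segments, directed so that $a<b$, are determined by $B$. They therefore fit together into a definable linear order of the line. There are no endpoints, by (B5).

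For density, let $a\ne b$ be on $\ell$. By (A8), some point $p$ is not on $\ell$. Choose $q\ne p$ with $\B{apq}$. Then $q$ is not on $\ell$, so the lines $aq$ and $bq$ meet only in $q$. Choose $r\ne b$ with $\B{qbr}$. Axiom (A7) gives an $x$ with $\B{pxr}$ and $\B{bxa}$. If $x=a$, then $r$ is on both lines, and if $x=b$, then $p$ is. Both are impossible, so $x$ is strictly between $a$ and $b$.

Finally, let $Z$ be a definable subset of $\ell$ that is bounded above, and let $a$ be in $Z$. To obtain the supremum, apply (A11) to the set $X$ of points $x\ge a$ in $Z$ and the set $Y$ of upper bounds of $Z$.
\end{proof}

Under the assumptions of Lemma~\ref{L:line}, the rays at a point $p$ that are determined by points of a line $\ell$ through $p$ are the two closed half-lines of $\ell$ at $p$. The \textit{reflection} $\sigma_p$ of $\ell$ fixes $p$, and takes every other point $x$ of $\ell$ to the point $x'$ on the opposite side of $p$ with $|px'|=|px|$. It is a well-defined involution, by (A4), (U), and (W). A \textit{motion} of $\ell$ is a bijection $g$ of $\ell$, increasing or decreasing, that is definable with parameters and satisfies $|g(x)g(y)|=|xy|$ for all $x$ and $y$ on $\ell$, equal or not. The motions form a group.

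\begin{lemma}\label{L:mid}
Under the assumptions of Lemma~\textnormal{\ref{L:line}}, every decreasing motion of a line $\ell$ has a fixed point. If all reflections of $\ell$ are motions, then for any $a$ and $b$ on $\ell$ there is an $m$ with $\sigma_m(a)=b$.
\end{lemma}

\begin{proof}
Let $g$ be a decreasing motion. The sets $X=\{x:x\le g(x)\}$ and $Y=\{x:x\ge g(x)\}$ cover $\ell$ and are interchanged by $g$, and every point of $X$ is less than or equal to every point of $Y$. By Lemma~\ref{L:line}, exactly one point is both an upper bound of $X$ and a lower bound of $Y$. That point is fixed by $g$.

An increasing motion with a fixed point is the identity, by (U). It follows that
\begin{equation}\label{Eq:up}
\text{an increasing motion that moves one point up moves every point up.}
\end{equation}
Indeed, suppose that $g(u)>u$ and $g(v)<v$. Replacing $g$ by its inverse and interchanging $u$ and $v$ if necessary, we may assume that $u<v$. Then the supremum of $\{x:u\le x\le v\text{ and }x\le g(x)\}$ is a fixed point of $g$, which is impossible.

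Assume now that all reflections are motions; they are necessarily decreasing. Fix $a$, put $k(x)=\sigma_x(a)$, and let $T$ be the range of the definable function $k$. We make three observations.

First, $k$ is strictly increasing. If $x<y$, then the increasing motion $\sigma_y\sigma_x$ moves $x$ up. By \eqref{Eq:up}, it moves $k(x)$ up, and it takes that point to $k(y)$.

Second, every increasing motion $g$ maps $T$ into $T$. The decreasing motion $g\sigma_x$ has a fixed point $y$. The increasing motion $g\sigma_x\sigma_y$ fixes $y$, so it is the identity. Thus $g\sigma_x=\sigma_y$, and $g(k(x))=k(y)$.

Third, if $u$ is in $T$ and $b\ne u$, then some point of $T$ lies strictly between $u$ and $b$. By symmetry, assume $u<b$. Choose $y$ with $u<y<b$, and then $x<y$ that is greater than both $u$ and $\sigma_y(b)$. For $g=\sigma_y\sigma_x$ we have
\[u<g(u)<g(x)=\sigma_y(x)<b,\]
and $g(u)$ is in $T$.

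Suppose that $b$ is not in $T$. We have $k(x)<x$ for $x<a$, and $k(x)>x$ for $x>a$. So the set $\{x:k(x)<b\}$ is non-empty and bounded above. Let $m$ be its supremum. Then $k(x)<k(m)$ and $k(x)<b$ for $x<m$, while $k(x)>k(m)$ and $k(x)>b$ for $x>m$. Hence no value of $k$ lies strictly between $k(m)$ and $b$, contrary to the third observation.
\end{proof}

\begin{theorem}\label{T:red}
Axiom \textnormal{(A3)} is derivable from \textnormal{(A1)}, \textnormal{(A2)}, \textnormal{(A4)--(A9)}, and \textnormal{(A11)}. Consequently, Tarski's system is not independent, and it is equivalent to $\mc R$.
\end{theorem}

\begin{proof}
In a model of the listed axioms, (U), (W), and (C) hold, by Lemmas~\ref{L:weak} and~\ref{L:conn}. We show that every reflection $\sigma_p$ of a line $\ell$ is a motion. Let $x$ and $y$ be on $\ell$, with images $x'$ and $y'$. If they are on the same closed half-line at $p$, say $\B{pxy}$, then $\B{px'y'}$ and $|xy|=|x'y'|$, by Lemma~\ref{L:type}(iii). If they are on opposite sides of $p$, then $|xx|=|x'x'|$, by Lemma~\ref{L:type}(ii). So Lemma~\ref{L:type}(i) applies to $(x,p,y)$ and $(x',p,y')$, and again $|xy|=|x'y'|$. Thus $\sigma_p$ is decreasing and preserves lengths.

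By Lemma~\ref{L:mid}, any two distinct points $a$ and $c$ are interchanged by a motion of the line $ac$. Hence $|aa|=|cc|$ for all $a$ and $c$. If now $ab\equiv cc$, then $|ab|=|aa|$, and therefore $a=b$, by (W).
\end{proof}

\section{A variant of Tarski's system}\label{S:var}

Let (A5$'$) be the axiom that has the same hypotheses as (A5), and the conclusion $dc\equiv c'd'$. In the presence of (A1) and (A2), the two axioms are equivalent. Makarios~\cite{ma} replaced (A5) by (A5$'$) and showed that (A1) may then be omitted. His derivation of (A1) uses (A3), so it cannot simply be combined with Theorem~\ref{T:red}. The next lemma avoids the circle.

\begin{lemma}\label{L:sym}
Axioms \textnormal{(A2)}, \textnormal{(A4)}, \textnormal{(A5$'$)}, and \textnormal{(A7)} imply \textnormal{(A1)}.
\end{lemma}

\begin{proof}
If $a\ne b$ and $\B{abc}$, then (A5$'$), applied to two copies of $(a,b,c,d)$, gives $|dc|=|cd|$ for every $d$. Suppose that $|uv|\ne|vu|$. Then $u\ne v$, and
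\begin{equation}\label{Eq:uv}
\text{each of }\B{abu}\text{ and }\B{abv}\text{ implies }a=b.
\end{equation}
Given any point $a$, use (A4) to choose $e$ with $\B{uae}$. Axiom (A7), applied to two copies of this triple, gives an $x$ with $\B{axu}$, and $x=a$, by \eqref{Eq:uv}. In particular, $\B{uuu}$ and $\B{vvu}$. Applied to these two triples, (A7) gives a $y$ with $\B{uyv}$ and $\B{vyu}$. By \eqref{Eq:uv}, we get $u=y=v$, a contradiction.
\end{proof}

Let $\mc S$ consist of the nine axioms (A2), (A4), (A5$'$), and (A6)--(A11). It is Makarios's system with (A3) deleted.

\begin{theorem}\label{T:var}
The set $\mc S$ is equivalent to Tarski's system.
\end{theorem}

\begin{proof}
Tarski's system implies (A5$'$), and it contains the other axioms of $\mc S$. Conversely, $\mc S$ implies (A1), by Lemma~\ref{L:sym}. It therefore implies (A5), and then (A3), by Theorem~\ref{T:red}.
\end{proof}

\section{The independence of $\mc S$}

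As Makarios~\cite{ma} pointed out, most independence models for Tarski's system serve for his variant too, because (A5) and (A5$'$) are equivalent in any structure that satisfies (A1) and (A2). The models quoted in Section~\ref{S:ind} thus show that (A4), (A5$'$), (A6), and (A8)--(A11) are independent in $\mc S$, and the model $\f A_7$ does the same for (A7). For (A2), use Makarios's model, described at the beginning of Section~\ref{S:a2}. In it, the hypotheses of (A5$'$) are never satisfied, and (A4) and (A9) hold for the same reasons as in $\f A_2$. We have therefore obtained the following result.

\begin{theorem}\label{T:indS}
The set $\mc S$ is independent.
\end{theorem}

All of the models just used satisfy (A3). So in Makarios's system of ten axioms, (A3) is the only one that follows from the others.

\section{The status of (A1) in the presence of (A3)}\label{S:last}

By Theorems~\ref{T:ind} and~\ref{T:red}, nine of Tarski's eleven axioms are independent of the rest, (A3) is not, and (A1) and (A3) cannot both be omitted. We have not been able to decide whether (A1) follows from (A2)--(A11). The question does, however, reduce to one about betweenness.

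\begin{theorem}\label{T:a1}
In every model of \textnormal{(A2)--(A11)}, axiom \textnormal{(A1)} holds if and only if \textnormal{(C)} does.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{L:conn}. For the other, assume (C). By (A3) and (A4), all lengths $|aa|$ are equal, and (W) holds. Under the hypotheses of (U), apply (A5) to $(a,b,c,d)$ and $(a,b,d,d)$. This gives $|cd|=|dd|$, so (U) holds too, and Lemmas~\ref{L:ord}, \ref{L:line}, and~\ref{L:mid} are available.

Write $ab\approx a'b'$ when both $|ab|=|a'b'|$ and $|ba|=|b'a'|$. Suppose that $a\ne b$, $\B{abc}$, $\B{a'b'c'}$, and $|bc|=|b'c'|$. Then
\begin{align}
|ab|=|a'b'|\qquad&\text{implies}\qquad bc\approx b'c',\label{Eq:m1}\\
ab\approx a'b'\qquad&\text{implies}\qquad ac\approx a'c'.\label{Eq:m2}
\end{align}
For \eqref{Eq:m1}, apply (A5) to $(a,b,c,b)$ and $(a',b',c',b')$. The implication \eqref{Eq:m2} is trivial if $b=c$. If $b\ne c$, apply (A5) to $(a,b,c,a)$ and $(a',b',c',a')$, and then, using \eqref{Eq:m1}, to $(c,b,a,c)$ and $(c',b',a',c')$.

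Let $p<b$ be points of a line $\ell$, and put $b'=\sigma_p(b)$. For $x$ on $\ell$, let $x'$ be the point of $\ell$ with $|b'x'|=|bx|$ such that $x'\le b'$ if $x\ge b$, and $x'\ge b'$ if $x\le b$. This defines a bijection $h$ of $\ell$, and we claim that $h$ is a decreasing motion.

For $x>b$, apply \eqref{Eq:m1} to $(p,b,x)$ and $(p,b',x')$ to get $bx\approx b'x'$. For $x<b$, the same conclusion then follows from \eqref{Eq:m1} applied to $(c,b,x)$ and $(c',b',x')$, where $c>b$. If $x$ and $y$ are on opposite sides of $b$, then $xy\approx x'y'$, by \eqref{Eq:m2}. If $x$ is strictly between $b$ and $y$, choose $w$ in $R(b',x')$ with $|x'w|=|xy|$. Then $xy\approx x'w$ and $by\approx b'w$, by \eqref{Eq:m1} and \eqref{Eq:m2}, so $w=y'$, by (U). This proves the claim.

By Lemma~\ref{L:mid}, the motion $h$ has a fixed point $m$. Clearly $b'<m<b$ and $|mb|=|mb'|$. Suppose $m\ne p$. Then $\B{pmc}$ holds for one of the points $c=b$ and $c=b'$. Apply (A5) to $(p,m,c,b)$ and $(p,m,c,b')$ to get $|cb|=|cb'|$. By (A3), this gives $b=b'$, which is false. So $h$ fixes $p$, and therefore $h=\sigma_p$.

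Thus all reflections are motions. By Lemma~\ref{L:mid}, any two distinct points $u$ and $v$ are interchanged by a motion of their line, and so $|uv|=|vu|$.
\end{proof}

In particular, an independence model for (A1) in the full system, if there is one, must have rays that branch. It cannot be obtained from the Cartesian plane by altering equidistance alone.

\end{document}
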